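\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\rmk}{\noindent\textit{\textbf{Remark}}. }
\newcommand{\prf}{\noindent\textit{\textbf{Proof}}. }
\newcommand{\QED}{\hfill$\square$}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\hX}{\widehat{\bm X}}

\title{\textbf{Why Do Signatures Learn at Rate $K^{-2\gamma}$?\\
A Short Proof by Smoothing and Taylor Expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
Regression on a path signature discards all coordinates above some level $K$, and the resulting bias enters the statistical error.
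Horvath, Su, Su, Wang and Zhang showed that, for smooth integral functionals of It\^o diffusions, the worst-case squared bias has exact order $K^{-2\gamma}$.
We give a short, self-contained proof of their theorem.
For the upper bound, we smooth each coefficient function with a band-limited kernel and take a Taylor polynomial, whose error is controlled on the whole state space by one exponential moment.
For the lower bound, we solve one linear stochastic differential equation and compare a polynomial with a sine function.
The proof needs no localization, Jackson theorem or Wiener chaos expansion, and it uses one spatial derivative fewer than the theorem assumes.

\section{Introduction}
\label{sec:intro}

When a covariate is a trajectory, a regression method must first reduce it to finitely many numbers.
The \textit{signature} does this by listing the iterated integrals of the trajectory up to a level $K$.
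Universal approximation theorems show that little is lost when $K$ is large, but choosing $K$ for a given sample size requires a rate.

\citet{HSSWZ} obtained such a rate for integrals of smooth functions along an It\^o diffusion.
Their Theorem~1 states that the squared $L^2$ error is $O(K^{-2\gamma})$, where $\gamma$ is the smoothness in time, and that this order is attained over their class.
It supplies the bias bound for their analysis of least squares, LASSO and logistic regression.
The main obstacle is that the diffusion is unbounded.
They approximate the coefficient functions by polynomials on a box of radius $K^\beta$, with $\beta>1/2$, and then show that the growth of these polynomials outside the box is outweighed by the small probability of leaving it.

This paper proves the same theorem by a shorter route, which differs in three respects.
First, we construct polynomials whose error obeys a single inequality on the whole space, so the box and the separate tail analysis disappear.
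The construction commutes with spatial differentiation, which takes care of the Stratonovich correction.
Second, we derive the lower bound from one covariance identity for the Brownian signature, in place of a description of all its chaos components.
Third, we exhibit an explicit coefficient function that attains the rate.
Table~\ref{tab:compare} compares the two proofs.
Ours assumes only elementary facts about the Fourier transform and convolution, Taylor's formula, and basic It\^o calculus.

\begin{table}[h]
\centering\small
\caption{Ingredients of the two proofs.}
\label{tab:compare}
\begin{tabular}{p{0.22\linewidth}p{0.42\linewidth}p{0.26\linewidth}}
\toprule
Task & \citet{HSSWZ} & This paper\\
\midrule
Polynomial approximation & Multivariate Jackson theorem on a growing box, with simultaneous approximation of gradients & One convolution and Taylor's formula\\\addlinespace
Large values of the path & Stopping time, Chebyshev growth bounds, fourth-moment tail estimates & One exponential moment\\\addlinespace
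Reduction for the lower bound & Equality of It\^o and Stratonovich spans, polynomial kernels in every chaos & One linear equation\\\addlinespace
Hard coefficient & Disjoint bumps averaged over random signs & One sine function\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Related Literature.}
Three lines of work bear on the argument.
The first is approximation by signatures, which grew out of \citet{Chen} and \citet{Lyons}.
\citet{CP} prove $L^p$ density theorems without rates, and \citet{ABPR} bound the truncation error of a given Brownian signature series under a growth condition on its coefficients.
The closest work is \citet{HSSWZ}, which contains the only earlier proof of Theorem~\ref{thm:main} known to us.
We keep its outer frame: replacing the coefficients by polynomials, passing to It\^o form, using the sub-Gaussian tails of the diffusion, and testing sharpness on Wiener integrals.
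We do not invoke any of its results.

The second is polynomial approximation on unbounded domains, surveyed by \citet{Lubinsky}.
Approximation by band-limited functions goes back to Bernstein; see \citet{Nikolskii} for the anisotropic theory.
Band-limited smoothing followed by Taylor expansion and moment bounds is the \textit{FT-mollification} method of \citet{KNW} and \citet{DKN}.
\citet{KW} separate low and high frequencies to obtain $L^2$ polynomial approximation rates for general measures, and they note that restricting to a bounded interval gives suboptimal rates.
Lemma~\ref{lem:poly} is a version of this known method.
Our contribution is to apply it with different bandwidths in time and space, so that one operator handles the time variable, the unbounded state and the gradient together.

The third concerns moments of the Brownian signature.
The expected signature was computed by \citet{Fawcett} and \citet{LV}, and \citet{CF} give the chaos expansion of the signature for a class of Gaussian processes.
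Lemma~\ref{lem:orth} extends the usual derivation of Fawcett's formula by one use of It\^o's isometry.
Counting sign changes, as we do at the end of the proof, is a classical way to bound polynomial approximation errors from below.

\medskip
Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:rate} works through an example and states the theorem, and Section~\ref{sec:conclusion} concludes.
The complete proof is in Appendix~\ref{app:proof}.

\medskip
\noindent\textbf{Notation}:
The horizon $T>0$, the radius $R>0$, the integers $d,q,\gamma\ge1$ and the point $\bm x_0\in\R^d$ are fixed.
Points of $\R^{1+d}$ are written $\bm z=(z_0,\dots,z_d)=(t,\bm x)$, with partial derivatives $\partial_0=\partial_t,\partial_1,\dots,\partial_d$.
For vectors, $\|\cdot\|$ and $\|\cdot\|_1$ are the Euclidean and $\ell_1$ norms, and $\|\cdot\|_F$ is the Frobenius norm of a matrix.
For functions, $\|\cdot\|_p$ is the $L^p$ norm.
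The letter $C$ stands for a constant that depends only on $T,d,\gamma,R$ and may change between lines.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Signature}

Let $\bm B$ be a standard Brownian motion in $\R^q$, and let $\bm X$ solve
\begin{equation}
\label{eq:sde}
\dd\bm X_t=\bm b(t,\bm X_t)\,\dd t+\bm\sigma(t,\bm X_t)\,\dd\bm B_t,
\qquad \bm X_0=\bm x_0,
\end{equation}
with globally Lipschitz coefficients satisfying $\|\bm b\|+\|\bm\sigma\|_F\le R$ on $D:=[0,T]\times\R^d$.
Put $\hX_t:=(t,\bm X_t)$, with coordinates $\widehat X^0_t=t$ and $\widehat X^a_t=X^a_t$ for $1\le a\le d$.

\begin{defn}[Signature]
For words $I$ in the letters $0,\dots,d$, the Stratonovich signature of $\hX$ is given recursively by
\begin{equation}
\label{eq:sig}
S^{\emptyset}_t:=1,\qquad S^{Ia}_t:=\int_0^tS^I_s\circ\dd\widehat X^a_s .
\end{equation}
The level of $S^I$ is the length $|I|$ of the word.
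\end{defn}

The It\^o correction in \eqref{eq:sig} is $\frac12\int_0^tS^J_s(\bm\sigma\bm\sigma^\top)_{ra}(\hX_s)\,\dd s$ if $I=Jr$ with $r,a\ge1$, and it is zero otherwise.
Since $\bm b$ and $\bm\sigma$ are bounded, It\^o's isometry and induction on $|I|$ give $\sup_{t\le T}\E|S^I_t|^2<\infty$.

\subsection{Projection Residual}

Let $\mathbb S_K(\bm X):=\operatorname{span}\{S^I_T:|I|\le K\}$.
For a square-integrable random variable $Y$, let $\xi_K^{\bm X}(Y)$ be $Y$ minus its orthogonal projection onto $\mathbb S_K(\bm X)$.
Thus
\begin{equation}
\label{eq:proj}
\E|\xi_K^{\bm X}(Y)|^2=\min_{Z\in\mathbb S_K(\bm X)}\E|Y-Z|^2 .
\end{equation}

\section{Signature Approximation of Integral Functionals}
\label{sec:rate}

\subsection{A Motivating Example: A Single Frequency}

Integrals of polynomials along the path are linear in the signature, so the question is how well polynomials approximate a function at the random point $\hX_t$.
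Take a scalar Brownian motion $W$ and $f(t,x)=\cos(\tau t+\omega x)$.
Let $p$ consist of the Taylor terms of $f$ at the origin of degree less than $K$.
Since $v^K/K!\le2^{-K}e^{2v}$ for $v\ge0$, we have, for $t\le T$,
\[
\E|(f-p)(t,W_t)|^2
\le\E\left(\frac{|\tau t+\omega W_t|^K}{K!}\right)^2
\le2\cdot4^{-K}\exp\bigl(4|\tau|T+8\omega^2T\bigr).
\]
This is exponentially small in $K$ when $4|\tau|T+8\omega^2T\le K$.
Degree $K$ therefore resolves time frequencies up to order $K$ and space frequencies up to order $\sqrt K$.
If a function has $\gamma$ derivatives in time and $2\gamma$ in space, removing its higher frequencies should change it by $O(K^{-\gamma})$.
The proof carries out this plan.

\subsection{The Class of Functionals}

We work with the class introduced by \citet{HSSWZ}.
For smooth functions $\bm h=(h_0,\dots,h_d)$ on $D$, set
\begin{gather}
F_{\bm h}(\bm X):=\sum_{a=0}^d\int_0^Th_a(\hX_t)\circ\dd\widehat X^a_t,\\
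\label{eq:H}
\mathcal H_\gamma(\bm h):=
\sum_{\ell=0}^\gamma\sum_{|\alpha|\le2\gamma+1}\sup_D|\partial_t^\ell\partial_x^\alpha h_0|
+\sum_{a=1}^d\sum_{\ell=0}^\gamma\sum_{|\alpha|\le2\gamma+2}\sup_D|\partial_t^\ell\partial_x^\alpha h_a| .
\end{gather}

\begin{defn}
A pair $(\bm X,\bm h)$ belongs to $\mathcal U_{\gamma,R}$ if $\bm X$ is a diffusion as in \eqref{eq:sde} and $\bm h$ is smooth with $\mathcal H_\gamma(\bm h)\le R$.
\end{defn}

\subsection{The Approximation Rate}

\begin{thm}[\citealp{HSSWZ}, Theorem 1]
\label{thm:main}
There are constants $C,c>0$, depending only on $T,d,\gamma,R$, such that for all $K\ge2$ and all $(\bm X,\bm h)\in\mathcal U_{\gamma,R}$,
\begin{equation}
\label{eq:upper}
\E\bigl|\xi_K^{\bm X}(F_{\bm h}(\bm X))\bigr|^2\le C\,\mathcal H_\gamma(\bm h)^2K^{-2\gamma},
\end{equation}
and for all $K\ge2$,
\begin{equation}
\label{eq:sharp}
cK^{-2\gamma}\le\sup_{(\bm X,\bm h)\in\mathcal U_{\gamma,R}}
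\E\bigl|\xi_K^{\bm X}(F_{\bm h}(\bm X))\bigr|^2\le CR^2K^{-2\gamma}.
\end{equation}
\end{thm}

\rmk
Our proof uses spatial derivatives of $h_0$ only up to order $2\gamma$, and those of $h_1,\dots,h_d$ only up to order $2\gamma+1$.
Hence \eqref{eq:upper} remains true when both spatial orders in \eqref{eq:H} are lowered by one.
In the original proof, the additional derivative compensates for a box whose radius grows faster than $\sqrt K$.

\section{Conclusion}
\label{sec:conclusion}

The rate $K^{-2\gamma}$ comes from a comparison of two exponentials.
After smoothing at bandwidth $\lambda^2$ in time and $\lambda$ in space, the mean squared Taylor remainder is $O(4^{-K}e^{\kappa\lambda^2})$ for a constant $\kappa$.
One can therefore take $\lambda^2$ proportional to $K$, and only the squared smoothing error $\lambda^{-4\gamma}$ matters.
A sine function with time frequency proportional to $K$ shows that the rate cannot be improved.
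That example does not depend on the state, so it leaves open how little spatial smoothness suffices, in particular for nondegenerate diffusions.

\begin{thebibliography}{99}

\bibitem[Abi Jaber et~al.(2026)]{ABPR}
E.~Abi Jaber, D.~Bastide, R.~P\'echeul, and C.~Rey.
Convergence rates for truncated and discretised signature expansions.
arXiv:2611.16087, 2026.

\bibitem[Cass and Ferrucci(2024)]{CF}
T.~Cass and E.~Ferrucci.
On the Wiener chaos expansion of the signature of a Gaussian process.
\textit{Probability Theory and Related Fields}, 189:909--947, 2024.

\bibitem[Ceylan and Pr\"omel(2025)]{CP}
M.~Ceylan and D.~J. Pr\"omel.
Global universal approximation with Brownian signatures.
arXiv:2512.16396, 2025.

\bibitem[Chen(1957)]{Chen}
K.-T. Chen.
Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula.
\textit{Annals of Mathematics}, 65:163--178, 1957.

\bibitem[Diakonikolas et~al.(2010)]{DKN}
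I.~Diakonikolas, D.~M. Kane, and J.~Nelson.
Bounded independence fools degree-2 threshold functions.
In \textit{Proceedings of FOCS}, 2010. arXiv:0911.3389.

\bibitem[Fawcett(2003)]{Fawcett}
T.~Fawcett.
\textit{Problems in Stochastic Analysis: Connections between Rough Paths and Non-commutative Harmonic Analysis}.
DPhil thesis, University of Oxford, 2003.

\bibitem[Horvath et~al.(2026)]{HSSWZ}
B.~Horvath, W.~Su, W.~Su, B.~Wang, and R.~Zhang.
How fast do signatures learn? Statistical theory and applications for path regression.
arXiv:2607.17865, 2026.

\bibitem[Kane et~al.(2010)]{KNW}
D.~M. Kane, J.~Nelson, and D.~P. Woodruff.
On the exact space complexity of sketching and streaming small norms.
In \textit{Proceedings of SODA}, 2010.

\bibitem[Koehler and Wu(2025)]{KW}
F.~Koehler and B.~Wu.
Constructive approximation under Carleman's condition, with applications to smoothed analysis.
arXiv:2512.04371, 2025.

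\bibitem[Lubinsky(2007)]{Lubinsky}
D.~S. Lubinsky.
A survey of weighted polynomial approximation with exponential weights.
\textit{Surveys in Approximation Theory}, 3:1--105, 2007.

\bibitem[Lyons(1998)]{Lyons}
T.~Lyons.
Differential equations driven by rough signals.
\textit{Revista Matem\'atica Iberoamericana}, 14:215--310, 1998.

\bibitem[Lyons and Victoir(2004)]{LV}
T.~Lyons and N.~Victoir.
Cubature on Wiener space.
\textit{Proceedings of the Royal Society A}, 460:169--198, 2004.

\bibitem[Nikol'skii(1975)]{Nikolskii}
S.~M. Nikol'skii.
\textit{Approximation of Functions of Several Variables and Imbedding Theorems}.
Springer, 1975.

\end{thebibliography}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelem}{A.\arabic{lem}}

\section{Theoretical Details for Section~\ref{sec:rate}}
\label{app:proof}

\subsection{Technical Lemmas}

The first lemma gives the polynomials for the upper bound.
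Fix a real Schwartz function $\varphi$ on $\R$ whose Fourier transform $\int e^{-i\omega s}\varphi(s)\,\dd s$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.
Then $\int\varphi=1$ and $\int s^k\varphi(s)\,\dd s=0$ for all $k\ge1$.
The transform of $\psi(s):=2\varphi(2s)$ equals $1$ on $[-2,2]$, so $\varphi=\psi*\varphi$.
Hence $\varphi^{(k)}=\psi'*\varphi^{(k-1)}$, and
\begin{equation}
\label{eq:kernel}
\|\varphi^{(k)}\|_1\le A^k\|\varphi\|_1\quad(k\ge0),\qquad A:=\|\psi'\|_1 .
\end{equation}

Given $\lambda>0$, put $(\lambda_0,r_0):=(\lambda^2,\gamma)$ and $(\lambda_j,r_j):=(\lambda,2\gamma)$ for $1\le j\le d$, so that $\lambda_j^{r_j}=\lambda^{2\gamma}$ for every $j$.
Call $f:\R^{1+d}\to\R$ \textit{admissible} if $\partial_j^kf$ exists and is continuous for $0\le j\le d$ and $0\le k\le r_j$, and
\[
\mathcal N(f):=\|f\|_\infty+\sum_{j=0}^d\|\partial_j^{r_j}f\|_\infty<\infty .
\]
With $\bm e_0,\dots,\bm e_d$ the standard basis of $\R^{1+d}$, define
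\[
G_jf(\bm z):=\int_\R f(\bm z-s\bm e_j/\lambda_j)\,\varphi(s)\,\dd s,\qquad G:=G_0G_1\cdots G_d .
\]
Thus $Gf$ is the convolution of $f$ with $\prod_j\lambda_j\varphi(\lambda_jz_j)$, and it is smooth.
For $m\ge1$, let $P_mf$ be the sum of the Taylor terms of $Gf$ at $(0,\bm x_0)$ of total degree less than $m$.

\begin{lem}
\label{lem:poly}
Let $w(t,\bm x):=A(\lambda^2|t|+\lambda\|\bm x-\bm x_0\|_1)$.
For all admissible $f$, all $\lambda>0$ and all $m\ge1$,
\begin{equation}
\label{eq:pointwise}
|f-P_mf|\le C\,\mathcal N(f)\bigl(\lambda^{-2\gamma}+2^{-m}e^{2w}\bigr)\qquad\text{on }\R^{1+d}.
\end{equation}
If $m\ge2$ and $\partial_jf$ is also admissible, then $\partial_jP_mf=P_{m-1}\partial_jf$.
\end{lem}

\prf
Expand $f(\bm z-s\bm e_j/\lambda_j)$ in $s$, with remainder of order $r_j$, and integrate against $\varphi$.
The constant term gives $f(\bm z)$ and the other polynomial terms give zero.
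Therefore
\[
\|f-G_jf\|_\infty\le\lambda_j^{-r_j}\|\partial_j^{r_j}f\|_\infty\int_\R\frac{|s|^{r_j}}{r_j!}|\varphi(s)|\,\dd s
\le C\,\mathcal N(f)\lambda^{-2\gamma}.
\]
Each $G_j$ has norm at most $\|\varphi\|_1$ for the supremum norm, and $f-Gf=\sum_{j=0}^dG_0\cdots G_{j-1}(f-G_jf)$.
It follows that $\|f-Gf\|_\infty\le C\,\mathcal N(f)\lambda^{-2\gamma}$.

Placing all derivatives on the kernel and using \eqref{eq:kernel}, we obtain
$\|\partial^\alpha Gf\|_\infty\le\|\varphi\|_1^{d+1}\|f\|_\infty\prod_j(A\lambda_j)^{\alpha_j}$ for every multi-index $\alpha$.
With $\bm y:=\bm z-(0,\bm x_0)$, Taylor's formula and the multinomial theorem give
\[
|Gf-P_mf|(\bm z)
\le C\|f\|_\infty\sum_{|\alpha|=m}\prod_{j=0}^d\frac{(A\lambda_j|y_j|)^{\alpha_j}}{\alpha_j!}
=C\|f\|_\infty\frac{w(\bm z)^m}{m!}
\le C\|f\|_\infty2^{-m}e^{2w(\bm z)},
\]
with $C$ independent of $m$ and $\lambda$.
Adding the two bounds proves \eqref{eq:pointwise}.
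Finally, $\partial_jGf=G\partial_jf$, and the derivative of a Taylor polynomial is the Taylor polynomial of the derivative, of one degree less.
\QED

\medskip
The second lemma is used for the lower bound.

\begin{lem}
\label{lem:orth}
Let $W$ be a scalar standard Brownian motion, and let $u\in C[0,T]$ be orthogonal in $L^2(0,T)$ to all polynomials of degree less than $K$.
Then $\int_0^Tu\,\dd W$ is orthogonal to $\mathbb S_K(W)$.
\end{lem}

\prf
Let $\bm S_t$ be the vector of signature coordinates of $(t,W_t)$ indexed by words of length at most $K$ in the letters $0,1$.
Let $\bm J_a$ be the matrix that sends the basis vector of the word $I$ to that of $Ia$ if $|I|<K$, and to zero if $|I|=K$.
With $\bm L:=\bm J_0+\frac12\bm J_1^2$, the recursion \eqref{eq:sig} reads
\[
\dd\bm S_t=\bm J_0\bm S_t\,\dd t+\bm J_1\bm S_t\circ\dd W_t=\bm L\bm S_t\,\dd t+\bm J_1\bm S_t\,\dd W_t .
\]
Variation of constants gives $\bm S_t=e^{t\bm L}\bm S_0+\int_0^te^{(t-s)\bm L}\bm J_1\bm S_s\,\dd W_s$.
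Hence $\E\bm S_t=e^{t\bm L}\bm S_0$, and by It\^o's isometry,
\[
\E\left[\bm S_T\int_0^Tu\,\dd W\right]=\int_0^Tu(t)\,e^{(T-t)\bm L}\bm J_1e^{t\bm L}\bm S_0\,\dd t .
\]
The matrix $\bm L^i\bm J_1\bm L^j$ lengthens words by at least $i+j+1$, so it is zero when $i+j\ge K$.
Thus $e^{(T-t)\bm L}\bm J_1e^{t\bm L}$ is a polynomial in $t$ of degree less than $K$, and the integral vanishes.
\QED

\subsection{Proof of Theorem~\ref{thm:main}}

\prf
Fix $K\ge2$.
Steps 1--3 prove \eqref{eq:upper}, which implies the right-hand inequality in \eqref{eq:sharp}.
Step 4 proves the left-hand inequality.

\medskip
\noindent\textbf{Step 1: choice of the polynomials.}
We first extend $\bm h$ to all times.
Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,T+1]$.
For $t\notin[0,T]$, let $t_*\in\{0,T\}$ be the nearer endpoint and put
$h_a(t,\bm x):=\chi(t)\sum_{\ell=0}^\gamma\partial_t^\ell h_a(t_*,\bm x)(t-t_*)^\ell/\ell!$.
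Every derivative appearing in \eqref{eq:H} is then continuous on $\R^{1+d}$ and bounded by $C\mathcal H_\gamma(\bm h)$.
In particular, the functions $h_0,\dots,h_d$ and $\partial_rh_a$, for $1\le r,a\le d$, are admissible, with $\mathcal N$ at most $C\mathcal H_\gamma(\bm h)$.

For $\bm\varepsilon\in\{-1,1\}^d$, the process $\bm\varepsilon^\top(\bm X_t-\bm x_0)$ is the sum of a drift bounded by $\sqrt d\,RT$ and a martingale $M$ with $[M]_T\le dR^2T$.
Since $\E\exp(\theta M_t-\theta^2[M]_t/2)\le1$, summing over $\bm\varepsilon$ gives, for $\theta>0$ and $t\le T$,
\[
\E e^{\theta\|\bm X_t-\bm x_0\|_1}
\le2^d\exp\bigl(\theta\sqrt d\,RT+\tfrac12\theta^2dR^2T\bigr)
\le2^de^{T/2}e^{\theta^2dR^2T}.
\]
Taking $\theta=4A\lambda$, we get $\E e^{4w(\hX_t)}\le Ce^{\kappa\lambda^2}$, where $\kappa:=4AT+16A^2dR^2T$.

Now choose $\lambda^2:=K/\kappa$.
For admissible $f$ and $m\in\{K-1,K\}$, squaring \eqref{eq:pointwise} and using $e<4$ yields
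\begin{equation}
\label{eq:L2}
\sup_{t\le T}\E\bigl|(f-P_mf)(\hX_t)\bigr|^2
\le C\,\mathcal N(f)^2\bigl(K^{-2\gamma}+4^{-K}e^K\bigr)
\le C\,\mathcal N(f)^2K^{-2\gamma}.
\end{equation}
Set $p_a:=P_Kh_a$ and $\delta_a:=h_a-p_a$.
By Lemma~\ref{lem:poly}, $\partial_r\delta_a=\partial_rh_a-P_{K-1}\partial_rh_a$ for $1\le r,a\le d$.
So \eqref{eq:L2} applies to the errors and to their gradients:
\begin{equation}
\label{eq:delta}
\sup_{t\le T}\E\Bigl[\sum_{a=0}^d\delta_a(\hX_t)^2+\sum_{r,a=1}^d\bigl(\partial_r\delta_a(\hX_t)\bigr)^2\Bigr]
\le C\,\mathcal H_\gamma(\bm h)^2K^{-2\gamma}.
\end{equation}

\medskip
\noindent\textbf{Step 2: membership in the signature span.}
If $p$ is a polynomial of degree at most $m$, then the process $p(\hX_t)$ is a linear combination, with constant coefficients, of the processes $S^I_t$ with $|I|\le m$.
This is clear for $m=0$.
It follows for larger $m$ by induction, from \eqref{eq:sig} and the chain rule
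\[
p(\hX_t)=p(0,\bm x_0)+\sum_{a=0}^d\int_0^t\partial_ap(\hX_s)\circ\dd\widehat X^a_s .
\]
Each $p_a$ has degree at most $K-1$, so one more integration shows that $F_{\bm p}(\bm X)\in\mathbb S_K(\bm X)$.

\medskip
\noindent\textbf{Step 3: the error bound.}
In It\^o form, with all integrands evaluated at $\hX_t$,
\[
F_{\bm h}(\bm X)-F_{\bm p}(\bm X)
=\int_0^T\Bigl(\delta_0+\sum_{a=1}^d\delta_ab_a+\frac12\sum_{r,a=1}^d(\partial_r\delta_a)(\bm\sigma\bm\sigma^\top)_{ra}\Bigr)\dd t
+\sum_{a=1}^d\int_0^T\delta_a\,\bm\sigma_{a\cdot}\,\dd\bm B_t ,
\]
where $\bm\sigma_{a\cdot}$ is the $a$-th row of $\bm\sigma$.
Apply the Cauchy--Schwarz inequality to the time integral and It\^o's isometry to the stochastic integrals.
As $\|\bm b\|+\|\bm\sigma\|_F\le R$, the bound \eqref{eq:delta} gives $\E|F_{\bm h}(\bm X)-F_{\bm p}(\bm X)|^2\le C\,\mathcal H_\gamma(\bm h)^2K^{-2\gamma}$.
By Step 2 and \eqref{eq:proj}, this proves \eqref{eq:upper}.

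\medskip
\noindent\textbf{Step 4: the lower bound.}
Take $\bm b=0$, and let the only nonzero entry of $\bm\sigma$ be $\sigma_{11}=R$.
Write $W:=B^1$.
Each signature coordinate of $\hX$ is zero or a constant multiple of a coordinate of $(t,W_t)$ of the same level, so $\mathbb S_K(\bm X)\subseteq\mathbb S_K(W)$.
Let $h_a=0$ for $a\ne1$, and let
\[
h_1(t,\bm x)=g(t):=c_0K^{-\gamma}\sin(4\pi Kt/T),\qquad
c_0:=R\Big/\sum_{\ell=0}^\gamma(4\pi/T)^\ell .
\]
Then $\mathcal H_\gamma(\bm h)\le R$, so $(\bm X,\bm h)\in\mathcal U_{\gamma,R}$, and $Y:=F_{\bm h}(\bm X)=R\int_0^Tg\,\dd W$.

Let $p$ be the projection of $g$ in $L^2(0,T)$ onto the polynomials of degree less than $K$, and put $u:=g-p$.
The interval $[0,T]$ consists of $2K$ full periods of $g$, and $p$ changes sign inside at most $K-1$ of them.
Each remaining period contains a half-period on which $pg\le0$, and hence $|u|\ge|g|$.
The integral of $g^2$ over a half-period is $c_0^2K^{-2\gamma}T/(8K)$, so
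\[
\|u\|_2^2\ge\frac{c_0^2T}{8}K^{-2\gamma}.
\]
By Lemma~\ref{lem:orth} and It\^o's isometry,
\[
\E\left[\xi_K^{\bm X}(Y)\int_0^Tu\,\dd W\right]
=\E\left[Y\int_0^Tu\,\dd W\right]
=R\int_0^Tgu\,\dd t=R\|u\|_2^2 .
\]
Since $\int_0^Tu\,\dd W$ has second moment $\|u\|_2^2$, the Cauchy--Schwarz inequality gives
\[
\E|\xi_K^{\bm X}(Y)|^2\ge R^2\|u\|_2^2\ge\frac{R^2c_0^2T}{8}K^{-2\gamma}.
\]
This is the left-hand inequality in \eqref{eq:sharp}, with $c=R^2c_0^2T/8$.
\QED

\end{document}
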